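\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[proposition]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\pt}{pt}

\begin{document}
\title[Pseudo-isotopies, one Whitney disc at a time]{Pseudo-isotopies of simply connected 4-manifolds,\\ one Whitney disc at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two pseudo-isotopy theorems for compact, simply connected 4-manifolds. A smooth pseudo-isotopy is smoothly isotopic to the identity after stabilising with copies of $S^2\times S^2$, and a topological pseudo-isotopy is isotopic to the identity. Both theorems reduce to a statement about a single pair of spheres, which we prove by comparing two Whitney discs. The arc condition, the sum square move, factorisation and controlled Cerf theory are not needed.
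\end{abstract}
\maketitle

\section{Introduction}

For a compact manifold $M$, write $I=[0,1]$ and put ${\sqsubset}:=(M\times\{0\})\cup(\partial M\times I)$. A homeomorphism $F$ of $M\times I$ that fixes $\sqsubset$ pointwise is called a \emph{pseudo-isotopy} of $M$. We say that $F$ is \emph{trivial} if it is isotopic to the identity rel.\ $\sqsubset$. The same terms are used in the smooth category.

Cerf~\cite{Cerf} showed that smooth pseudo-isotopies of simply connected manifolds of dimension at least five are trivial, and Hatcher and Wagoner~\cite{HW} developed his method into an obstruction theory for other fundamental groups. Cerf's theorem is false in dimension four~\cite{Rub}. It becomes true again if one either stabilises or passes to the topological category. We give new proofs of both facts.

\subsection{Stable isotopy}

Let $M$ be a 4-manifold, and suppose that $F$ is the identity on $D^4\times I$ for a ball $D^4\subseteq M$, as can always be arranged by an isotopy. Given a closed 4-manifold $P$, form $M\# P$ inside this ball and extend $F$ by the identity, to obtain $F\#\Id_P$. For $P=\#^k S^2\times S^2$ we write $M_k$ and $F_k$, and call these \emph{stabilisations}.

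\begin{theorem}\label{thm:stable}
If $F$ is a smooth pseudo-isotopy of a compact, simply connected, smooth $4$-manifold, then $F_k$ is smoothly trivial for some $k$.
\end{theorem}

This theorem is due to Quinn~\cite[Theorem~1.4]{Qui86}, who used it to show that $\pi_4(\mathrm{TOP}(4)/\mathrm{O}(4))$ vanishes. Gabai, Gay, Hartman, Krushkal and Powell~\cite{GGHKP} found a gap in the argument and repaired it. The resulting proof compares two complete families of Whitney discs. Their boundaries are arranged into arcs by sum square moves, the pseudo-isotopy is factorised, and the two factors are trivialised by different methods. Gabai~\cite[Theorem~2.5]{Gab} has another proof that $F|_{M\times\{1\}}$ is stably isotopic to the identity, but it does not trivialise $F$.

Our proof rests on two observations. First, the innermost eye of a Cerf graphic is a pseudo-isotopy in its own right, so it is enough to study one pair of spheres. Second, for one pair of spheres, any two Whitney moves that leave the complement simply connected are stably equivalent (Proposition~\ref{prop:two-discs}). Finger moves can therefore be cancelled against Whitney moves one at a time, whichever intersection points they involve.

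\subsection{Topological isotopy}

\begin{theorem}\label{thm:top}
Every pseudo-isotopy of a compact, simply connected, topological $4$-manifold is trivial.
\end{theorem}

Perron~\cite{Per} proved this for closed manifolds and for smooth manifolds without 1-handles. Quinn's proof~\cite{Qui86} of the general case was completed in~\cite{GGHKP}. It smooths the pseudo-isotopy on a punctured manifold using immersion theory, and then applies controlled Cerf theory to a family that may have infinitely many critical points.

We instead deduce Theorem~\ref{thm:top} from Theorem~\ref{thm:stable}. After stabilising, $F$ agrees with a smooth pseudo-isotopy outside a stabilised ball, so Theorem~\ref{thm:stable} moves its support into that stabilised ball. We then remove the added summands one at a time. Each removal changes $F$ by a pseudo-isotopy with one eye, and we show that these are topologically trivial, again by comparing two Whitney discs.

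\begin{remark}
In \cite[Section~5]{GGHKP}, Perron's method is extended to manifolds with boundary by means of a decomposition lemma (Lemma~5.4 of the arXiv version). That lemma needs an additional hypothesis. For contractible $M$ it would give a 3-sphere separating the two ends of a collar of $\partial M$, and hence a degree one map $S^3\to\partial M$. No such map exists when $\pi_1(\partial M)\neq1$. Our proof does not use the lemma, and it covers these manifolds.
\end{remark}

\subsection{Ingredients and earlier work}

The one deep input to Theorem~\ref{thm:stable} is the Hatcher--Wagoner reduction to nested eyes, which is also Quinn's starting point. Theorem~\ref{thm:top} uses, in addition, standard results on topological manifolds from \cite{EK,Fre,FQ,KS} and the stable $h$-cobordism theorem. We state them where they are needed.

Several ideas are borrowed. Induction on eyes and the ordering of finger moves before Whitney moves are Quinn's. The local model in Lemma~\ref{lem:cubic} is classical, and underlies the $x^3$-move of \cite{GGH}. Tubing Whitney discs into new summands to give them duals, and correcting intersection numbers by Whitney spheres at the cost of an Alexander trick, both appear in \cite{GGHKP}. One-eyed pseudo-isotopies were localised to contractible submanifolds in \cite{KMPW}. Proposition~\ref{prop:destab} adapts Gabai's passage from stable isotopies to eyes \cite[Section~2]{Gab}. Straightening $F$ on the 2-handles and finishing with the Alexander trick is the strategy of both Perron and Quinn. The new points are the formal reduction to one eye, Proposition~\ref{prop:two-discs}, Lemma~\ref{lem:envelopes}, and the deduction of Theorem~\ref{thm:top} from Theorem~\ref{thm:stable}.

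\subsection*{Organisation}
Section~\ref{sec:eyes} reduces Theorem~\ref{thm:stable} to the case of one eye. Section~\ref{sec:whitney} collects the facts about Whitney discs that we need. One eye is closed stably in Section~\ref{sec:stable}, and topologically in Section~\ref{sec:envelopes}. Section~\ref{sec:top} proves Theorem~\ref{thm:top}.

\section{Nested eyes, product structures, and the reduction to one eye}\label{sec:eyes}

\begin{convention}
Our 4-manifolds are compact, connected and oriented, and submanifolds are locally flat. Pseudo-isotopies are the identity near $\sqsubset$ and are products near $M\times\{1\}$. An isotopy of a 4-manifold is ambient, starts at the identity, and fixes a neighbourhood of the boundary. Paths of submanifolds, and homotopies of such paths, are those induced by ambient isotopies. In the topological category we use isotopy extension~\cite{EK}, existence and uniqueness of normal bundles in 4-manifolds \cite[Section~9.3]{FQ}, and transversality \cite[Section~9.5]{FQ} without further comment.
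\end{convention}

In both theorems we may assume that $\partial M\neq\emptyset$, by deleting a ball $D^4$ such that $F$ is the identity on $D^4\times I$. Arranging for such a ball amounts to unknotting a 1-handle in a simply connected 5-manifold. This is standard in the topological category too; see \cite[Section~5]{Qui86}. Unless another location is named, we stabilise in an external collar attached to a chosen boundary component, which for Theorem~\ref{thm:stable} is $\partial D^4$. All maps and isotopies then extend by the identity.

The \emph{trace} of an isotopy $h$ is the trivial pseudo-isotopy $\tr(h)(x,s)=(h_s(x),s)$. Let $\Phi_t$ be an isotopy of pseudo-isotopies, with top faces $\varphi_t$, and put $h_t=\varphi_t\varphi_0^{-1}$. Then
\begin{equation}\label{eq:trace}
\Phi_1 \text{ is isotopic to } \tr(h)\circ\Phi_0 \text{ rel.\ the whole boundary.}
\end{equation}
To see this, compose $\Phi_t$ with the trace of $s\mapsto\varphi_{t+s(1-t)}\varphi_t^{-1}$.

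Let $N$ be a simply connected 4-manifold. Let $A=A_1\sqcup\dots\sqcup A_n$ and $B=B_1\sqcup\dots\sqcup B_n$ be systems of 2-spheres in $N$ with product neighbourhoods. These neighbourhoods are carried along by isotopies, shrunk when convenient, and omitted from the notation. Attach 3-handles to $N\times I$ along $A\times\{0\}$ and $B\times\{1\}$, and call the resulting cobordism $Z(A,B)$. Its lower end $N_A$ is the result of surgery on $A$. A \emph{product structure} on $Z(A,B)$ is an isotopy class of isomorphisms $N_A\times I\to Z(A,B)$ that are the identity on $\sqsubset$.

A pseudo-isotopy $\Phi$ of $N$ with top face $\varphi$ extends, by the identity on the handles, to an isomorphism $\wh\Phi\colon Z(A,B)\to Z(A,\varphi B)$. Taking $\Phi=\tr(h)$, we see that an isotopy $h$ \emph{carries} product structures on $Z(A,B)$ to product structures on $Z(A,h_1B)$. This operation depends only on the homotopy class of $h$ rel.\ endpoints.

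The pair $(A,B)$ is \emph{cancelling} if $A_i$ and $B_j$ meet transversely in $\delta_{ij}$ points. Cancelling the handles then gives a product structure $c(A,B)$, which is the obvious one outside regular neighbourhoods of the $A_i\cup B_i$. It is independent of choices, and is carried along by isotopies through cancelling pairs. In the smooth category this is the parametrised cancellation lemma \cite[Chapter~V, Proposition~1.1]{HW}. In the topological category it follows from the Alexander trick, which says that every pseudo-isotopy of a ball is trivial.

If $(A,B)$ and $(A,\varphi B)$ are both cancelling, define a pseudo-isotopy of $N_A$ by
\[
e(\Phi):=c(A,\varphi B)^{-1}\circ\wh\Phi\circ c(A,B).
\]
We write $e(h)$ for $e(\tr(h))$, and say that $e(h)$ has \emph{$n$ eyes}.

\begin{theorem}[Hatcher--Wagoner]\label{thm:HW}
Every smooth pseudo-isotopy of a simply connected $4$-manifold $M$ is isotopic to $e(h)$, for some smooth data $(N,A,B,h)$ with $N_A=M$.
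\end{theorem}

This is \cite[Chapter~VI, Proposition~3]{HW}, which gives a family of Morse functions with nested eyes of indices 2 and 3, independent births and deaths, and no handle slides. Here $N$ is the middle level, $A$ is the system of ascending spheres, and $h_tB$ is the system of descending spheres at time $t$. The translation is written out in \cite[Construction~3.1]{KMPW} and \cite[Section~2]{GH}.

The next two propositions are proved in Sections~\ref{sec:stable} and~\ref{sec:envelopes} respectively.

\begin{proposition}\label{prop:one-stable}
In the smooth category, if $n=1$ then some stabilisation of $e(h)$ is trivial.
\end{proposition}

\begin{proposition}\label{prop:one-top}
In the topological category, if $n=1$ then $e(h)$ is trivial.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stable}, assuming Proposition~\ref{prop:one-stable}]
By Theorem~\ref{thm:HW} we may take $F=e(h)$. We induct on $n$. If $n=0$ then $F$ is a trace. Otherwise write $A=A_1\sqcup A'$ and $B=B_1\sqcup B'$. Forgetting $A'$ and $B'$, the isotopy $h$ defines a pseudo-isotopy
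\[
G:=c(A_1,h_1B_1)^{-1}\circ\wh{\tr(h)}\circ c(A_1,B_1)
\]
of the simply connected manifold $N_{A_1}$, and $G$ has one eye.

The cobordism $Z(A,B)$ is obtained from $Z(A_1,B_1)$ by attaching handles along $A'$ and $B'$. These spheres miss $A_1\cup B_1$. Hence $c(A_1,B_1)$ identifies the cobordism $Z(A',B')$, formed from $N_{A_1}$, with $Z(A,B)$, and it takes $c(A',B')$ to $c(A,B)$. The same holds with $h_1B$ in place of $B$. Therefore $F=e(G)$, where $e$ now refers to the pair $(A',B')$ in $N_{A_1}$.

After stabilising, $G$ is trivial by Proposition~\ref{prop:one-stable}. By \eqref{eq:trace} it is then isotopic, rel.\ the whole boundary, to the trace of an isotopy $g$. So a stabilisation of $F$ is isotopic to $e(g)$, which has $n-1$ eyes.
\end{proof}

\section{Whitney discs and the cubic move}\label{sec:whitney}

\subsection{Finger and Whitney moves}

Let $P$ and $Q$ be transverse, connected, oriented, properly embedded surfaces in a 4-manifold $X$. A \emph{Whitney circle} consists of an embedded arc in $P$ and an embedded arc in $Q$, which join the same two points of $P\cap Q$ and otherwise avoid $P\cap Q$. The two points, its \emph{corners}, have opposite signs. A \emph{Whitney disc} is always embedded and correctly framed, with interior disjoint from $P\cup Q$. In the topological category a neighbourhood of $P\cup Q$ is a plumbing, and we take Whitney discs to be smooth there.

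For local models we use coordinates $(x,y,s,t)$ on $\RR^4$ and the surfaces
\begin{equation}\label{eq:model}
P=\{y=t=0\},\qquad Q=\{s=0,\ y=\rho(x,t)\}.
\end{equation}
They meet at the zeros of $\rho(x,0)$, transversely when the zeros are simple. A Whitney disc $u$ has arbitrarily small \emph{standard charts}, in which $\rho=1-x^2-t^2$ and $u=\{0\le y\le\rho,\ s=t=0\}$. The Whitney move subtracts a bump function from $\rho$. It is a path $Q\to Q_u$, and its reverse is a finger move along an arc from $Q_u$ to $P$.

An isotopy is \emph{neutral} if it preserves $P$ setwise. We use the following standard facts \cite{Cas}, \cite[Chapter~1]{FQ}.
\begin{itemize}
\item Up to neutral isotopy, a Whitney move is determined by the isotopy class of its disc. A finger move, together with the Whitney disc that undoes it, is determined by the homotopy class of its arc in the complement of the surfaces.
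\item A finger move adds to $\pi_1(X\sm(P\cup Q))$ the relation that a meridian of $P$ commutes with a meridian of $Q$. Any pair of based meridians can be treated in this way.
\item The complements of $P\cup Q\cup u$ and of $P\cup Q_u$ have the same fundamental group.
\end{itemize}
We call $u$ \emph{good} if this last group is trivial.

\subsection{Finding Whitney discs}

The next two lemmas are the usual steps in the proof of the 5-dimensional $h$-cobordism theorem. Both assume the following condition.
\begin{equation}\label{eq:dual}
\text{There is } \alpha\in H_2(X) \text{ with } \alpha\cdot P=\pm1,\quad \alpha\cdot Q=0,\quad \alpha\cdot\alpha \text{ even.}
\end{equation}
For spheres $A$ and $B$ with trivial normal bundles and $A\cdot B=\pm1$, we can take $\alpha=[B]$.

\begin{lemma}\label{lem:exist}
Suppose that \eqref{eq:dual} holds and that $X\sm(P\cup Q)$ is simply connected. In the topological category, every Whitney circle bounds a good Whitney disc. In the smooth category this holds after one stabilisation.
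\end{lemma}

\begin{proof}
Let $E$ be the exterior of $P\cup Q$. By tubing along $P$ and $Q$, represent $\alpha$ by a surface that meets $P$ once and misses $Q$. Since $\pi_1(E)=1$, the Hurewicz theorem lets us replace this surface by an immersed sphere $T$ with the same properties. Its normal Euler number is even.

Push the Whitney circle into $\partial E$ and span it by an immersed disc $u$ in $E$. Twisting the boundary of $u$ once around $P$, and tubing the new intersection with $P$ into $T$, changes the framing by an odd number. Interior twists change it by two. So we may assume that $u$ is correctly framed.

In the smooth case, stabilise and tube $u$ into the new sphere $S^2\times\{\pt\}$. Then $\{\pt\}\times S^2$ is a framed embedded sphere meeting $u$ once. Remove the double points of $u$ by tubing into parallel copies of it, as in Norman's trick~\cite{Nor}. A further copy meets the new disc once.

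In the topological case, the Clifford torus at a corner has intersection number $\pm1$ with $u$ and self-intersection zero. It is homologous in $E$ to a framed immersed sphere. The disc embedding theorem (\cite[Theorem~5.1A]{FQ}, \cite[Theorem~A]{PRT}) says that an immersed disc with such an algebraic dual, in a simply connected 4-manifold, can be replaced by an embedded disc with the same framed boundary that meets some immersed sphere exactly once.

In both cases the dual sphere kills the meridian of the disc, so the disc is good.
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose that \eqref{eq:dual} holds and that $X\sm P$ and $X\sm Q$ are simply connected. Then $Q$ is topologically isotopic, rel.\ boundary, to a surface that meets $P$ transversely in $|P\cdot Q|$ points.
\end{lemma}

\begin{proof}
The finitely generated group $\pi=\pi_1(X\sm(P\cup Q))$ is generated by meridians of $P$, and also by meridians of $Q$. It is perfect, since $\alpha$ shows that a meridian of $P$ is null-homologous. So $\pi$ is killed by making finitely many meridians of $P$ commute with meridians of $Q$, which we do by finger moves. Now apply Lemma~\ref{lem:exist} repeatedly to cancel points of opposite signs.
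\end{proof}

\subsection{The cubic move}

From now on $A$ and $B$ are single spheres in $N$, with trivial normal bundles and $A\cdot B=\pm1$. They play the roles of $P$ and $Q$. Two Whitney circles, or two Whitney discs, are \emph{adjacent} if they meet only in one common corner, and their arcs leave that corner in different directions.

\begin{lemma}\label{lem:cubic}
If $u$ and $w$ are adjacent Whitney discs, then the path $B_u\to B\to B_w$ is homotopic rel.\ endpoints to a neutral isotopy.
\end{lemma}

\begin{proof}
Rotate $w$ near the common corner until its arcs leave opposite to those of $u$, in both $A$ and $B$. Then $u\cup w$ lies in a planar surface, whose normal bundle is split by the framings of $u$ and $w$. This gives a chart of the form \eqref{eq:model} with $\rho=x^3-x$, in which $u$ and $w$ are the two bounded regions between the graph and the $x$-axis.

The functions that agree with $\rho$ outside a compact set form a convex set, so any two paths of them with the same endpoints are homotopic. Each of $B_u$ and $B_w$ is given by a function that has exactly one zero on the line $t=0$, and this zero is simple. Two such functions are joined by a path of such functions. The corresponding spheres are all transverse to $A$, so this path is induced by a neutral isotopy.
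\end{proof}

\subsection{General position}

\begin{lemma}\label{lem:generic}
In either category, a path of spheres $h_tB$ whose endpoints are transverse to $A$ is homotopic, rel.\ endpoints, to a sequence of finger moves followed by a sequence of Whitney moves, with neutral isotopies in between.
\end{lemma}

\begin{proof}
We first ignore the order of the moves. The smooth case is then general position. In the topological case, let $Y\cong S^2\times I$ be swept out by parallel copies of $A$, running from $A$ to a copy $A'$. Choose disjoint closed neighbourhoods $U$ of $A$ and $U'$ of $A'$. By \cite[Corollary~1.3]{EK}, an isotopy of a compact manifold is a product of isotopies each supported in a member of a given open cover. So $h$ is homotopic to a concatenation of isotopies $h^0,\dots,h^{2m}$, where $h^j$ fixes $U$ if $j$ is even and fixes $U'$ if $j$ is odd.

During $h^j$, the part of $B$ in $U$, respectively $U'$, does not move. By an isotopy supported in that neighbourhood, move $A$, respectively $A'$, with its normal bundle, to a sphere $A^j$ transverse to this part. We can take $A^0=A^{2m}=A$. The isotopies for $j$ and $j+1$ have disjoint supports, and together they take $Y$ to a product $Y^j$ joining $A^j$ to $A^{j+1}$. Isotope $Y^j$ rel.\ boundary to be transverse to the position of $B$ at the end of $h^j$.

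Now allow the first sphere to move as well. It rests at $A^j$ during $h^j$, and then slides along $Y^j$ while $B$ rests. Up to homotopy it only goes back and forth along $Y$, so this loop is null-homotopic. It therefore suffices to treat the new path of pairs, and afterwards to compose with an ambient isotopy that holds the first sphere still.

Each $h^j$ is now neutral. The intersection $B\cap Y^j$ is a locally flat 1-manifold in a 3-manifold. After an isotopy of the product structure on $Y^j$, it is smooth and its height function is Morse. In a bicollar of $Y^j$, the sphere $B$ is the product of this 1-manifold with an interval. So the slide is a generic smooth isotopy in the bicollar, with a finger move at each minimum and a Whitney move at each maximum.

It remains to order the moves. A neutral isotopy passes any move, by carrying along its arc or disc. If a Whitney move is followed by a finger move, then the positions before and after both arise from the intermediate position by finger moves. The two arcs can be made disjoint, and then the moves commute.
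\end{proof}

\section{Closing one eye stably}\label{sec:stable}

This section is in the smooth category. For Whitney discs $u$ and $w$ of $A$ and $B$, write $u\sim w$ if, after stabilising, the path $B_u\to B\to B_w$ is homotopic rel.\ endpoints to a neutral isotopy. This is an equivalence relation. Isotopic discs are equivalent, and so are adjacent discs, by Lemma~\ref{lem:cubic}. Good discs remain good under stabilisation.

\begin{proposition}\label{prop:two-discs}
Any two good Whitney discs for $A$ and $B$ are equivalent.
\end{proposition}

The proof takes three short lemmas.

\begin{lemma}\label{lem:neighbour}
Every good Whitney disc $u$ is adjacent to some Whitney disc.
\end{lemma}

\begin{proof}
Near a point of $A\cap B_u$ take a chart \eqref{eq:model} with $\rho=x$. Deforming $\rho$ to have three zeros is a finger move, and the disc that undoes it has an adjacent disc in the chart. Since $N\sm(A\cup B_u)$ is simply connected, all finger moves on $B_u$ agree up to neutral isotopy. In particular, this one agrees with the finger move that produces $B$ and $u$.
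\end{proof}

\begin{lemma}\label{lem:tube}
Good Whitney discs $u$ and $w$ with adjacent boundaries are equivalent.
\end{lemma}

\begin{proof}
Choose $u_0$ adjacent to $u$ and $w_0$ adjacent to $w$. By general position, the interior of $w$ meets $u\cup u_0$ transversely in finitely many points. Stabilise once, and let $\Sigma$ and $\Sigma^*$ be the two factor spheres of the new summand.

Tube $w$ into $\Sigma$, along an arc that avoids all the other surfaces. The result is a Whitney disc $w'$ that is still adjacent to $w_0$ and that meets $\Sigma^*$ once. For each point where $u$ meets the interior of $w'$, take a separate parallel copy of $\Sigma^*$, and join the point to that copy by an arc in the interior of $w'$. Choose these arcs to be disjoint and to miss $u_0$. Tubing $u$ into the copies of $\Sigma^*$ along the arcs gives a Whitney disc $u'$ that is adjacent to both $u_0$ and $w'$. Hence
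\[
u\sim u_0\sim u'\sim w'\sim w_0\sim w.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
Any two Whitney circles are joined by a finite sequence of Whitney circles in which consecutive terms are isotopic or adjacent.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a Whitney circle, with $a\subseteq A$ and $b\subseteq B$, and let $r$ be a third point of $A\cap B$. An arc does not separate a sphere. So there is an adjacent circle joining $r$ to the corner of $(a,b)$ whose sign is opposite to that of $r$. Using this at most twice, we may assume that the two given circles have the same corners.

Two arcs in a sphere with the same endpoints are isotopic, and a generic isotopy crosses the other points of $A\cap B$ one at a time. By the symmetry between $A$ and $B$, it is therefore enough to treat circles $(a,b)$ and $(a',b)$ such that $a\cup a'$ bounds a bigon with just one point $r$ of $A\cap B$ in its interior. Join $r$ to the corner of the opposite sign by an arc in $A$ inside the bigon, and by an arc in $B$ that otherwise avoids $b$. This circle is adjacent to both $(a,b)$ and $(a',b)$.
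\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two-discs}]
Join the boundaries of the two discs by a sequence as in Lemma~\ref{lem:chain}. Since a good disc exists, $N\sm(A\cup B)$ is simply connected. By Lemma~\ref{lem:exist}, after stabilising, every circle in the sequence bounds a good disc. By Lemma~\ref{lem:tube}, good discs with adjacent boundaries are equivalent. Good discs with isotopic boundaries are also equivalent: after an isotopy they have the same boundary, and then both are equivalent to a good disc with an adjacent boundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one-stable}]
By Lemma~\ref{lem:generic}, we may assume that the path $h_tB$ consists of $m$ finger moves followed by $m$ Whitney moves, together with neutral isotopies. At both endpoints the complement of the two spheres is simply connected, since the pairs are cancelling. Finger moves preserve this property, so it holds between any two moves.

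If $m>0$, push aside the neutral isotopy between the last finger move and the first Whitney move. These two moves then form a path $B'_u\to B'\to B'_w$, where $u$ and $w$ are good discs for some position $B'$. By Proposition~\ref{prop:two-discs}, after stabilising we can replace this path by a neutral isotopy, which reduces $m$ by one. When $m=0$, every pair $(A,h_tB)$ is cancelling, and so $e(h)$ is trivial.
\end{proof}

This completes the proof of Theorem~\ref{thm:stable}.

\begin{remark}
Proposition~\ref{prop:two-discs} fails without stabilisation. In \cite{GGH} it is shown that a certain finger move and Whitney move in $S^2\times S^2$ give a loop of spheres that cannot be deformed to a loop of cancelling pairs.
\end{remark}

\section{Closing one eye topologically}\label{sec:envelopes}

This section is in the topological category. An \emph{envelope} for $B$ is a submanifold $R\subseteq N$ with the following properties. It is homeomorphic to $S^2\times S^2\sm\mathring D^4$, it contains $A\cup B$ in its interior, and the part of $Z(A,B)$ lying over $R$ is a product $D^4\times I$. The envelope is \emph{good} if $R\sm(A\cup B)$ is simply connected.

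An envelope determines a product structure $p(R)$ on $Z(A,B)$. Take the obvious one over the complement of $R$, and any one over $R$. By the Alexander trick the choice does not matter. We note three properties.
\begin{enumerate}
\item[(a)] If $R_0\subseteq R$ are envelopes, then $p(R_0)=p(R)$.
\item[(b)] If $(A,B)$ is cancelling, then a regular neighbourhood $R_0$ of $A\cup B$ is a good envelope, and $p(R_0)=c(A,B)$.
\item[(c)] Suppose that $B$ moves inside $R$, or that $B$ and $R$ move together by a neutral isotopy. Then $R$ remains an envelope, and the isotopy carries the initial $p(R)$ to the final one.
\end{enumerate}
The first two are immediate. For (c), isotopy extension allows us to choose the products over $R$ continuously in time. In particular, (c) applies to isotopies that preserve $B$ setwise. So the way in which $p(R)$ is carried depends only on the homotopy class of the path of spheres.

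\begin{lemma}\label{lem:envelopes}
If $B$ is transverse to $A$, and $R$ and $R'$ are good envelopes for $B$, then $p(R)=p(R')$.
\end{lemma}

\begin{proof}
We induct on $|A\cap B|$. If there is one intersection point, then both envelopes contain a regular neighbourhood of $A\cup B$, and we apply (a).

Otherwise there are at least three points, so we can choose two adjacent Whitney circles. By Lemma~\ref{lem:exist}, one bounds a Whitney disc $u\subseteq R$ that is good in $R$, and the other bounds a Whitney disc $w\subseteq R'$ that is good in $R'$. Both discs are good in $N$, because $\partial R$ and $\partial R'$ are 3-spheres. In the exterior $E$ of $A\cup B$ they are properly embedded discs with disjoint boundaries, so they have an intersection number $u\cdot w$.

We first arrange that $u\cdot w=0$. Fix null-homotopies of a meridian of $A$ and of a meridian of $B$ in $R\sm(A\cup B\cup u)$. Take a standard chart for $u$ that lies in $R$ and misses these null-homotopies. In this chart consider the 3-ball
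\[
D=\{y=-1,\ x^2+s^2+t^2\le4\}.
\]
Its boundary $S$, the Whitney sphere, is framed and disjoint from $A\cup B\cup u$. The ball $D$ misses $A$, and meets $B$ in a circle that separates the two corners of $u$ from all other points of $A\cap B$. Exactly one corner of $w$ is a corner of $u$, so $S\cdot w=\pm D\cdot\partial w=\pm1$. Thus we can make $u\cdot w=0$ by tubing $u$ into parallel copies of $S$ within the chart. The new disc $u$ is still good in $R$, because the two meridians normally generate $\pi_1(R\sm(A\cup B_u))$ and their null-homotopies are undisturbed.

Next apply Lemma~\ref{lem:separate} to the surfaces $u$ and $w$ in $E$. Each has simply connected complement. Condition \eqref{eq:dual} is satisfied by the Clifford torus at the corner of $u$ that does not lie on $w$. We obtain an isotopy of $N$, fixed near $A\cup B$, after which $w$ is adjacent to $u$. Move $R'$ along with $w$. By (c), this does not change $p(R')$.

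Now $R$ is a good envelope for $B_u$, and $R'$ is a good envelope for $B_w$. By Lemma~\ref{lem:cubic}, the path $B\to B_u$ is homotopic to $B\to B_w$ followed by a neutral isotopy $g$. By (c), this path carries $p(R)$ and $p(R')$ to the product structures given by $R$ and $g_1R'$ respectively. These are good envelopes for $B_u$, so the two product structures agree by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one-top}]
By Lemma~\ref{lem:generic}, we may assume that the path from $B$ to $h_1B$ passes through a sphere $B'$ that is reached from each endpoint by finger moves and neutral isotopies.

Start at $B$, with the good envelope given by (b), and carry it along the neutral isotopies. Before each finger move, the complement of the spheres in $N$ is simply connected, so the finger arc can be isotoped into the envelope, keeping its ends fixed. Equivalently, an isotopy fixing both spheres moves the envelope so as to contain the arc. The finger move then takes place inside the envelope, which remains good. Hence the first half of the path carries $c(A,B)$ to $p(R)$, for a good envelope $R$ of $B'$.

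In the same way, the reverse of the second half carries $c(A,h_1B)$ to $p(R')$, for a good envelope $R'$ of $B'$. By Lemma~\ref{lem:envelopes}, $h$ carries $c(A,B)$ to $c(A,h_1B)$. This says that $e(h)$ is trivial.
\end{proof}

\section{The topological pseudo-isotopy theorem}\label{sec:top}

In this section $M$ is simply connected, $b\subseteq M$ is a ball, and $F$ is a topological pseudo-isotopy that is the identity on $b\times I$. We stabilise inside $b$. If $\beta$ is a ball containing $b$ in its interior, we write $\beta_k\subseteq M_k$ for its stabilisation.

\subsection{Removing summands}

\begin{proposition}\label{prop:destab}
If $F_k$ is isotopic to a pseudo-isotopy supported in $\beta_k\times I$, then $F$ is trivial.
\end{proposition}

\begin{proof}
We induct on $k$. The case $k=0$ is the Alexander trick. For $k>0$, let $A$ and $B$ be the factor spheres of the last summand of $N:=M_k$. Then $(A,B)$ is cancelling and $N_A=M_{k-1}$. Since $F_k$ is the identity over this summand, and $c(A,B)$ is the obvious product structure elsewhere, we have $e(F_k)=F_{k-1}$.

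Let $F_k$ be isotopic to $\Psi$, supported in $\beta_k\times I$ and with top face $\psi$. The spheres $A$ and $\psi B$ each have simply connected complement in $\beta_k$. Their intersection number is $\pm1$, because $\psi$ is homotopic to the identity of $N$. By Lemma~\ref{lem:separate}, after composing $\Psi$ with the trace of an isotopy of $\beta_k$, the pair $(A,\psi B)$ is cancelling. Then $e(\Psi)$ is defined, and it is supported in $\beta_{k-1}\times I$.

By \eqref{eq:trace}, $\Psi$ is isotopic rel.\ the whole boundary to $\tr(h)\circ F_k$, for some isotopy $h$ of $N$. So $e(\Psi)$ is isotopic to $e(h)\circ F_{k-1}$. By Proposition~\ref{prop:one-top}, $e(h)$ is trivial. Thus $F_{k-1}$ is isotopic to $e(\Psi)$, and the inductive hypothesis applies.
\end{proof}

\subsection{Stable smoothing}

We use the following results. Cohomology has coefficients in $\Z/2$.
\begin{enumerate}
\item[(S1)] For a 4-manifold $E$, the invariant $\ks(E)\in\Z/2$ is the obstruction to lifting the stable tangent bundle to $B\mathrm{O}$, extending the lift given by the smooth structure on $\partial E$. It is additive under gluing along 3-manifolds. If it vanishes, then some stabilisation of $E$ is smoothable \cite[Sections~8.6 and~10.2]{FQ}.
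\item[(S2)] Two smooth structures on a manifold $X$ of dimension 4 or 5 that agree near $\partial X$ have a difference class in $H^3(X,\partial X)$. It is additive, and it is natural under codimension zero embeddings and products with $I$. It vanishes if and only if the two lifts to $B\mathrm{O}$ are homotopic rel.\ $\partial X$. If it vanishes and $\dim X=5$, then the structures are related by an arbitrarily small isotopy, fixed near $\partial X$ \cite[Essays~I and~IV]{KS}.
\item[(S3)] A homeomorphism of smooth 4-manifolds that is smooth near the boundary is isotopic, rel.\ boundary, to one that is smooth near a given finite family of disjoint, properly embedded, smooth arcs \cite[Section~8.1]{FQ}.
\item[(S4)] A compact, smooth, simply connected 5-dimensional $h$-cobordism, with a product structure on its sides, becomes a smooth product extending this structure after summing with enough copies of $S^2\times S^2\times I$ along an arc joining its ends \cite{Law,Qui83}.
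\end{enumerate}

The following lemma is known; see \cite[Section~8.6]{FQ} and \cite[Theorem~1.1]{Gal}. We include a proof for completeness.

\begin{lemma}\label{lem:realise}
If $\ks(E)=0$, then some stabilisation of $E$ has smooth structures $\tau_d$, for $d\in H^3(E,\partial E)$, that agree near the boundary and such that the difference class of $\tau_d$ and $\tau_0$ is $d$.
\end{lemma}

\begin{proof}
The structure $\tau_0$ comes from (S1). The finitely many classes $d$ are Poincar\'e dual to disjoint smooth circles, each with a neighbourhood $V=S^1\times D^3$. So it suffices to find a smooth structure on a stabilisation of $V$ whose difference class with the standard one is nonzero.

The Poincar\'e homology sphere bounds a contractible manifold $\Delta$ with $\ks(\Delta)=1$. The double of $\Delta$ is $S^4$, so $\Delta$ embeds in a ball~\cite{Fre}. Inside $V$, form the boundary connected sum $\Delta'$ of a slab $[0,\varepsilon]\times D^3$ and a small copy of $\Delta$, using the face $\{\varepsilon\}\times D^3$. The frontier of $\Delta'$ in $V$ consists of $Y_0=\{0\}\times D^3$ and a punctured Poincar\'e sphere $Y_1$.

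Cutting $V$ along $Y_1$ gives a connected manifold with $\ks=0$, by additivity. By (S1), after stabilising away from $\Delta'$, there is a smooth structure, standard near $\partial V$, in which $Y_1$ is smooth. Suppose that its difference class with the standard structure were zero. Then some lift to $B\mathrm{O}$ would agree with the standard structure near $\partial V\cup Y_0$, and with the new structure near $Y_1$. This contradicts $\ks(\Delta')=1$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Suppose that $M$ is smooth, and has a handle decomposition rel.\ $\partial M\neq\emptyset$ consisting of $1$-handles, $2$-handles, and one $4$-handle, whose interior contains the smooth ball $b$. Then some $F_k$ is isotopic to a pseudo-isotopy supported in $\beta_k\times I$, for a ball $\beta$ containing $b$ in its interior.
\end{proposition}

\begin{proof}
Let $X$ be the complement of the interior of the 4-handle. Let $X^{(1)}\subseteq X$ be the union of a thin collar of $\partial M$ and the 1-handles. We shall shrink $X$ a few times, and $\beta$ will be the closure of its final complement. Write $f$ for the top face of $F$. Any isotopy of $f$ can be realised by an isotopy of $F$.

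\emph{Step 1: smoothing the top face.} All isotopies in this step are supported away from $b$. By (S3), make $f$ smooth near the cores of the 1-handles. Homotopic smooth arcs in a 4-manifold are isotopic, so we may assume that $f$ is smooth near $X^{(1)}$ and that $f(X^{(1)})=X^{(1)}$.

Let $D_i$ be the cores of the 2-handles. Arrange that each $f(D_i)$ is transverse to each $D_j$, with disjoint boundary. Make the 2-handles thin. By uniqueness of normal bundles, we may then assume that they meet their images under $f$ in standard plumbings. So $\Gamma:=X\cup f(X)$ is a manifold, with a smooth structure for which both the inclusion and $f$ are smooth embeddings $X\to\Gamma$.

\emph{Step 2: smoothing $F$ on $X\times I$.} The closure $E$ of $M\sm\Gamma$ is connected and contains $b$. Both $M$ and $\Gamma$ are smoothable, so $\ks(E)=0$. Glue the structures of Lemma~\ref{lem:realise} to the structure on $\Gamma$. This gives smooth structures $\tau_d$ on some $M_j$, indexed by $d\in H^3(E,\partial E)=H^3(M,\Gamma)$.

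For each $d$, the embedding $F_j\colon X\times I\to(M_j,\tau_d)\times I$ is smooth near
\[
L:=(X\times\partial I)\cup(\partial M\times I).
\]
Let $o_d\in H^3(X\times I,L)$ be the difference class between the pulled back structure and the product structure. Let $g\colon(X\times I,L)\to(M,\Gamma)$ be $F$ followed by the projection to $M$. By naturality, $o_d=o_0+g^*d$.

We claim that $g^*$ is onto. The group $H^3(X\times I,L)\cong H^2(X,\partial M)$ is generated by the coboundaries $\delta\zeta_i$, where $\zeta_i\in H^2(L)$ is dual to a cocore of the $i$th 2-handle of $X\times\{0\}$. Choose this cocore to miss $f(X)$. It is then properly embedded in $\Gamma$, and it defines a class $z_i\in H^2(\Gamma)$ with $g^*z_i=\zeta_i$. Hence $g^*\delta z_i=\delta\zeta_i$, which proves the claim.

Fix $d$ with $o_d=0$, and give $M_j$ the structure $\tau_d$. Apply (S2) to $X\times I$ with its frontier removed, and then shrink $X$ slightly. After an isotopy supported away from $b_j\times I$, the pseudo-isotopy $F_j$ is smooth on a neighbourhood of $X\times I$.

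\emph{Step 3: applying Theorem~\ref{thm:stable}.} Choose disjoint small smooth balls $b'$ and $b''$ in $b_j$, away from the summands. The closure of the complement of $F_j((X\cup b'')\times I)$ in $M_j\times I$ is a smooth cobordism, and $F_j$ gives a smooth product structure on its sides. It is simply connected and topologically a product, so it is an $h$-cobordism. By (S4), it becomes a smooth product after stabilising along $b'\times I$. Thus, for some $l\ge j$, there is a smooth pseudo-isotopy $G$ of $M_l$ that agrees with $F_l$ on $(X\cup b'')\times I$.

By Theorem~\ref{thm:stable}, stabilising $G$ in $b''$ gives a trivial pseudo-isotopy $G'$ of some $M_k$. Then $F_k$ is isotopic to $(G')^{-1}\circ F_k$, which is the identity on $X\times I$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
We may assume that $\partial M\neq\emptyset$. If $\ks(M)\neq0$, take the connected sum with the $E_8$ manifold. By (S1), further stabilisation gives a smooth manifold. Choose a handle decomposition of it rel.\ boundary, with no 0-handles and one 4-handle. The 3- and 4-handles form a copy of $\natural^r S^1\times D^3$. Surgery on its core circles replaces this by $\natural^r S^2\times D^2$, which consists of 2-handles and a 4-handle. The circles are null-homotopic, so with suitable framings the surgery is another stabilisation.

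We have found a closed, simply connected manifold $P$, with even intersection form, such that $M\# P$ is smooth and has a handle decomposition without 3-handles. Choose a smooth ball $b$ so close to the boundary that $F\#\Id_P$ is the identity on $b\times I$. Isotope the handle decomposition so that its 4-handle contains $b$. By Propositions~\ref{prop:smooth} and~\ref{prop:destab}, $F\#\Id_P$ is trivial.

It follows that $F\#\Id_{P\#-P}$ is trivial. The intersection form of $P\#-P$ is even and has signature zero, so $P\#-P\cong\#^kS^2\times S^2$ for some $k$, by Freedman's classification~\cite{Fre}. Thus $F_k$ is trivial, and a second application of Proposition~\ref{prop:destab} shows that $F$ is trivial.
\end{proof}

\begin{thebibliography}{GGHKP26}

\bibitem[Cas86]{Cas} A.~Casson, \emph{Three lectures on new infinite constructions in 4-dimensional manifolds}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.

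\bibitem[Cer70]{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[EK71]{EK} R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[Fre82]{Fre} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[FQ90]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Ser. 39, Princeton University Press, 1990.

\bibitem[Gab22]{Gab} D.~Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem[GGH25]{GGH} D.~Gabai, D.~Gay and D.~Hartman, \emph{Pseudo-isotopy and diffeomorphisms of the 4-sphere I: loops of spheres}, arXiv:2505.12088.

\bibitem[GGHKP26]{GGHKP} D.~Gabai, D.~T. Gay, D.~Hartman, V.~Krushkal and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, Forum Math. Pi 14 (2026), e9; arXiv:2311.11196.

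\bibitem[GH26]{GH} D.~Gabai and D.~Hartman, \emph{Sliding 2-handles over 3-handles and the barbell diffeomorphism}, arXiv:2611.14771.

\bibitem[Gal24]{Gal} D.~A.~P. Galvin, \emph{The Casson--Sullivan invariant for homeomorphisms of 4-manifolds}, arXiv:2405.07928.

\bibitem[HW73]{HW} A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6, Soc. Math. France, 1973.

\bibitem[KS77]{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton University Press, 1977.

\bibitem[KMPW24]{KMPW} V.~Krushkal, A.~Mukherjee, M.~Powell and T.~Warren, \emph{Corks for exotic diffeomorphisms}, arXiv:2407.04696.

\bibitem[Law79]{Law} T.~Lawson, \emph{Trivializing 5-dimensional $h$-cobordisms by stabilization}, Manuscripta Math. 29 (1979), 305--321.

\bibitem[Nor69]{Nor} R.~A. Norman, \emph{Dehn's lemma for certain 4-manifolds}, Invent. Math. 7 (1969), 143--147.

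\bibitem[Per86]{Per} B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology 25 (1986), 381--397.

\bibitem[PRT25]{PRT} M.~Powell, A.~Ray and P.~Teichner, \emph{The 4-dimensional disc embedding theorem and dual spheres}, Selecta Math. 31 (2025); arXiv:2006.05209.

\bibitem[Qui83]{Qui83} F.~Quinn, \emph{The stable topology of 4-manifolds}, Topology Appl. 15 (1983), 71--77.

\bibitem[Qui86]{Qui86} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986), 343--372.

\bibitem[Rub98]{Rub} D.~Ruberman, \emph{An obstruction to smooth isotopy in dimension 4}, Math. Res. Lett. 5 (1998), 743--758.

\end{thebibliography}
\end{document}
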